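\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section} \numberwithin{theorem}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title[Explicit Gap Theorem for Willmore Tori]{An Explicit Gap Theorem for Willmore Tori in any Codimension and an application to the Willmore Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mondino and Nguyen proved by a compactness argument that $2\pi^2$ is an isolated critical value of the Willmore energy of tori in $\R^3$. In this paper we prove a gap theorem which is explicit and independent of the codimension: for every $n\geq 3$, a Willmore torus in $\R^n$ with energy at most $2\pi^2+10^{-3}$ is a M\"obius image of the Clifford torus. We also give an application to the Willmore flow in $\R^n$.
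\end{abstract}
\maketitle

\section{Introduction}

The Willmore energy of a smooth immersion $f:\Sigma\to\R^n$ of a closed surface is
\[
\W(f)=\int_\Sigma |H|^2\,d\mu_g ,
\]
where $g$ is the induced metric and $H$ is one half of the trace of the second fundamental form. It is M\"obius invariant, and its critical points are called Willmore surfaces. We call \emph{conformal Clifford torus} the image of the Clifford torus $T_{Cl}\subset\R^3\subset\R^n$ under a M\"obius transformation of $\R^n$. These tori have energy $2\pi^2$. That they are the only minimizers among tori was proved by Marques and Neves \cite{MN} for $n=3$, and very recently by Ni and Wang \cite{NW} for all $n$.

One may then ask how far the other Willmore tori lie above the minimum. Mondino and Nguyen \cite{MoN} found an $\epsilon_0>0$ such that every Willmore torus in $\R^3$ with $\W\leq 2\pi^2+\epsilon_0$ is a conformal Clifford torus. They argue by contradiction, combining \cite{MN}, compactness below $8\pi$ and the second variation computed by Weiner \cite{Wei}, so no value of $\epsilon_0$ comes out of the proof. With \cite{NW} in place of \cite{MN}, the same scheme in $\R^n$ would give an unknown constant depending on $n$. The rigidity theorems of Lamm and Nguyen \cite{LN} and of Bi and Zhou \cite{BZ} show that almost minimizers are close to the Clifford torus, but they do not classify critical points.

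Here we obtain one numerical gap which is valid in all codimensions.

\begin{theorem}[Explicit Gap Theorem for Willmore Tori]\label{Thm:Gap}
Let $n\geq 3$ and let $f:T\to\R^n$ be a smoothly immersed Willmore torus with
\begin{equation}\label{gap}
\W(f)\leq 2\pi^2+10^{-3}.
\end{equation}
Then $f$ is an embedding onto a conformal Clifford torus. In particular its image lies in a round $3$-sphere or in an affine $3$-space, and $\W(f)=2\pi^2$.
\end{theorem}

\begin{remark}
The constant $10^{-3}$ is not claimed to be optimal. The equilateral minimal torus in $S^5$ (see \cite{MR}) is Willmore and has energy $4\pi^2/\sqrt3$, so a gap valid for all $n$ must be smaller than $4\pi^2/\sqrt3-2\pi^2\approx 3.05$. We expect every smaller number to be admissible, but we have not been able to prove this.
\end{remark}

As in \cite{MoN}, the gap identifies the limit of the Willmore flow near the Clifford torus, now in any codimension.

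\begin{corollary}\label{cor:Flow}
Let $f_C:T\to\R^n$ be an embedding onto a conformal Clifford torus. There is $\delta>0$ such that, if $f_0:T\to\R^n$ is a smooth immersion with $\|f_0-f_C\|_{W^{2,2}\cap C^1}<\delta$, then the Willmore flow starting at $f_0$ exists for all times and, after reparametrization, converges smoothly to a conformal Clifford torus.
\end{corollary}

The proof of Theorem \ref{Thm:Gap} uses neither compactness nor the Willmore conjecture. We first show that the conformal class is nearly square. This step is a quantitative variant of the method of Ni and Wang \cite{NW}: the centre curve, Lemma \ref{Lem:NW}, and the division into a Fourier argument and a spherical length argument are theirs. Next we bound the conformal factor by Wente's inequality, in the spirit of M\"uller and \v Sver\'ak \cite{MS}. We then count solutions of two \emph{scalar} linear equations, and this is why $n$ plays no role. The first equation is solved by the coordinate functions, and the count forces the torus into a $3$-sphere; for minimal surfaces the corresponding operator is $\Delta(\Delta+2)$, compare Kusner and Wang \cite{KW}. The second is solved by the conformal Gauss map, and the count forces the torus to be conformally minimal. Brendle's theorem \cite{Bre} completes the proof.

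Section \ref{Sec:Prel} fixes the notation and collects some tools. In Section \ref{Sec:Norm} we estimate arbitrary tori satisfying \eqref{gap}. Theorem \ref{Thm:Gap} is proved in Section \ref{Sec:Gap} and Corollary \ref{cor:Flow} in Section \ref{Sec:Flow}.

\section{Preliminaries}\label{Sec:Prel}

By stereographic projection we work with immersions $F:T\to S^n\subset\R^{n+1}$. From now on $A$, $H$ and $A^\circ=A-Hg$ are taken in $S^n$. In an orthonormal frame we set
\[
\kappa=|A^\circ|/\sqrt2,\qquad S_{ij}=\langle A^\circ_{ij},H\rangle .
\]
Thus $|S|\leq\sqrt2\,\kappa|H|$ and, $S$ being trace free, its operator norm is at most $\kappa|H|$. By the Gauss equation and the Gauss--Bonnet theorem,
\begin{equation}\label{eq:W}
\W(F)=\int(1+|H|^2)\,d\mu_g=\int\kappa^2\,d\mu_g .
\end{equation}
The Willmore equation is $\Delta^\perp H+S_{ij}A^\circ_{ij}=0$, see \cite{Wei}. The second identity below comes from its divergence form, due to Rivi\`ere \cite{Riv}.

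\begin{lemma}\label{Lem:EL}
If $F$ is Willmore, then $\int|\nabla^\perp H|^2d\mu_g=\int|S|^2d\mu_g$. Moreover every linear combination $\phi$ of the coordinates of $F$ and the constant $1$ satisfies
\begin{equation}\label{eq:P}
\int (\Delta_g\phi)^2-2|\nabla_g\phi|^2-4S(\nabla_g\phi,\nabla_g\phi)-2|H|^2|\nabla_g\phi|^2\,d\mu_g=0 .
\end{equation}
\end{lemma}

\noindent{\bf Proof.}
For the first claim, multiply the Willmore equation by $H$ and integrate. Next, as a map into $\R^{n+1}$,
\begin{equation}\label{eq:dH}
\partial_iH=\nabla_i^\perp H-(S_{ij}+|H|^2\delta_{ij})\,\partial_jF .
\end{equation}
The Codazzi equation gives $\dv(S\nabla_gF)=\langle A_{ij},\nabla^\perp_iH\rangle\partial_jF+S_{ij}A^\circ_{ij}$. Taking the divergence of \eqref{eq:dH} we therefore get
\[
\Delta_gH+\dv\big((2S+|H|^2)\nabla_gF\big)=\Delta^\perp H+S_{ij}A^\circ_{ij}=0 .
\]
Since $2H=\Delta_gF+2F$, the function $\phi$ solves
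\[
\Delta_g^2\phi+2\Delta_g\phi+\dv\big((4S+2|H|^2)\nabla_g\phi\big)=0 .
\]
Multiply by $\phi$ and integrate.\hfill$\Box$

\medskip
By uniformization there are coordinates $(u,v)\in(\R/2\pi\Z)^2$ in which
\[
g=\rho\,(dx^2+dy^2),\qquad x=u+av,\quad y=bv,
\]
with $|a|\leq\frac12$, $b>0$ and $a^2+b^2\geq1$. Thus
\begin{equation}\label{eq:conf}
|F_u|^2=\rho,\qquad F_u\cdot F_v=a\rho,\qquad |F_v|^2=(a^2+b^2)\rho .
\end{equation}
We write $\E$ for the average in $(u,v)$ and $\E_u$ for the average in $u$. Norms are normalized: $\|f\|_p=(\E|f|^p)^{1/p}$ and $\|f\|=\|f\|_2$. The symbols $\nabla,\Delta$ refer to $dx^2+dy^2$, and $\nabla_0,\Delta_0$ to $du^2+dv^2$. For $\nu=(j,k)\in\Z^2$ we denote by $\hat f(\nu)$ the coefficient of $e^{i(ju+kv)}$, on which $-\Delta$ acts by
\[
\Lambda_\nu=j^2+b^{-2}(k-aj)^2 .
\]
We also put $|\nu|^2=j^2+k^2$ and $\|f\|_*=\sum|\hat f(\nu)|\geq\|f\|_\infty$. A function is called \emph{high} if $\hat f(\nu)=0$ for the five frequencies with $|\nu|\leq1$. We will use the classical value
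\begin{equation}\label{eq:zeta}
\sum_{\nu\neq0}|\nu|^{-4}=4\zeta(2)\sum_{m\geq0}\frac{(-1)^m}{(2m+1)^2}<6.027 .
\end{equation}
Splitting the second derivatives of $F$ into tangential and normal parts gives
\begin{equation}\label{eq:Z}
\Delta F=2\rho(H-F),\qquad |Z|^2=\frac{2|\nabla\rho|^2}{\rho}+4\rho^2\kappa^2,\quad\text{where } Z:=(\partial_x-i\partial_y)^2F .
\end{equation}

We need Wente's inequality with the constant found by Topping \cite{Top}, whose argument we recall.

\begin{lemma}\label{Lem:Wente}
If $\psi:T\to\R^2$ is smooth and $-\Delta\varphi=\det\nabla\psi$, then $\osc\varphi\leq\frac1{4\pi}\int|\nabla\psi|^2\,dx\,dy$.
\end{lemma}

\noindent{\bf Proof.}
Let $-\Delta G=\delta_p-\delta_q$, so that $\int_{\{G=c\}}|\nabla G|=1$ for almost every $c$. Since $\int\det\nabla\psi=0$, the isoperimetric inequality gives
\[
\varphi(p)-\varphi(q)=\int_\R\Big(\int_{\{G>c\}}\det\nabla\psi\Big)dc\leq\frac1{4\pi}\int_\R\Big(\int_{\{G=c\}}|\nabla\psi|\Big)^2dc .
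\]
Conclude by the Cauchy--Schwarz inequality and the coarea formula.\hfill$\Box$

\medskip
Finally we normalize by M\"obius transformations. The \emph{centre curve} of $F$ is $U(v)=\E_uF$, and its \emph{circumcentre} is the centre of the smallest closed ball containing it. Part (i) below is Hersch's lemma, see \cite{LY}.

\begin{lemma}\label{Lem:Bal}
By composing $F$ with a M\"obius transformation one can achieve either of the following:
\begin{itemize}
\item[(i)] $\E(\chi F)=0$, where $\chi$ is a given smooth positive function;
\item[(ii)] the circumcentre of $U$ is the origin.
\end{itemize}
\end{lemma}

\noindent{\bf Proof.}
For $|q|<1$ let $\Phi_q(z)=q+(1-|q|^2)(z+q)/|z+q|^2$. As $q\to q_0\in S^n$ we have $\Phi_q\to q_0$ locally uniformly on $S^n\setminus\{-q_0\}$. The circles $F(\cdot,v)$ are immersed, so the measure of $\{u:|F(u,v)+q_0|<\delta\}$ tends to $0$ with $\delta$, uniformly in $v$. Hence $\E_u|\Phi_q\circ F-q_0|\to0$ uniformly in $v$. Therefore the weighted mean of $\Phi_q\circ F$ and the circumcentre of its centre curve define continuous maps on the closed unit ball, equal to the identity on $S^n$. By Brouwer's theorem each of them has a zero.\hfill$\Box$

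\section{Tori with Small Willmore Energy}\label{Sec:Norm}

In this section $F$ is any immersed torus satisfying \eqref{gap}; the Willmore equation is not used. We write the assumption as
\[
\W(F)\leq4\pi^2w,\qquad w=\frac{1+\theta}2,\qquad \theta=\frac{10^{-3}}{2\pi^2}<5.07\cdot10^{-5}.
\]
Set $t=\E\rho$ and $s=bt$. The area of $F$ is $4\pi^2s$, so we can define $\xi\in[0,1)$ and $D_0$ by
\[
s=w(1-\xi^2),\qquad D_0=2ws(1+\xi)\leq\tfrac{64}{27}w^2<0.6 .
\]
By \eqref{eq:W},
\begin{equation}\label{eq:Hxi}
\E\rho(1+|H|^2)=\E\rho\kappa^2\leq w/b,\qquad \E\rho|H|^2\leq w\xi^2/b .
\end{equation}
Let $r(v)>0$ be given by $r^2=\E_u|F-U|^2=1-|U|^2$, and put $\tau=\E r^2$. The next lemma is contained in \cite[Proposition 2.2]{NW}. We repeat the proof since we also need it for unbalanced immersions.

\begin{lemma}[Ni--Wang]\label{Lem:NW}
One has $\tau\leq t$, $\ \E(|U'|^2+r'^2)\leq b^2t$ and $\ t\,\E(|U'|^2/r^2)\leq D_0$.
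\end{lemma}

\noindent{\bf Proof.}
The first claim is Wirtinger's inequality in $u$. We have $U'=b\,\E_uF_y$ and $rr'=\E_u\,(F-U)\cdot(bF_y-U')$. Hence $r'^2\leq b^2\E_u\rho-|U'|^2$, which gives the second claim.

Let $G=F_x\wedge F_y/\rho$. Then
\[
|G_x|^2=\rho(1+|A_{11}|^2+|A_{12}|^2)\leq\rho(1+|H|^2+\kappa^2+2\kappa|H|),
\]
so $\E|G_x|^2\leq2w(1+\xi)/b$ by \eqref{eq:Hxi}. For a constant vector $q$,
\[
U'\cdot q=b\,\E_u\langle G,F_x\wedge q\rangle=-b\,\E_u\langle G_x,(F-U)\wedge q\rangle .
\]
Thus $|U'|^2\leq b^2r^2\,\E_u|G_x|^2$, and the third claim follows.\hfill$\Box$

\begin{proposition}\label{Prop:Class}
Suppose $\E F=0$ and let $\e_1=\sum_\nu(|\nu|^2-1)|\hat F(\nu)|^2$. Then
\[
|a|\leq0.0003,\qquad 0.9999\leq b\leq1.0111,\qquad 0.4944\leq t\leq0.5001,
\]
and
\begin{equation}\label{eq:eta}
\e_1+\tfrac12\xi^2\leq\eta^2,\qquad \eta:=0.0076 .
\end{equation}
\end{proposition}

\noindent{\bf Proof.}
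\emph{Step 1: $b<2.5$.} Assume that $b\geq2.5$. The modulus is M\"obius invariant, so in this step only we normalize as in Lemma \ref{Lem:Bal}(ii). Let $R=\max|U|$ and $z=1-R^2$. Then $z\leq\tau\leq w/b<0.2001$. Write $U=\varrho\,\omega$ with $|\omega|=1$, and consider the smooth closed curve
\[
\Psi=\Big(\sin\frac{\pi\varrho}{2R}\;\omega,\ \cos\frac{\pi\varrho}{2R}\Big)\in S^{n+1}.
\]
The circumcentre $0$ lies in the convex hull of the points of $U$ with $\varrho=R$. So $\Psi$ lies in no open hemisphere, and its length is at least $2\pi$ by \cite{Horn}. That is, $\E|\Psi'|\geq1$.

Let $c=\pi^2/4$. The function $\sin^2(\pi\zeta/2)/\zeta^2=c\prod_{m\geq1}(1-\zeta^2/4m^2)^2$ is convex in $\zeta^2\in[0,1]$, being a product of positive decreasing affine functions. Hence $\sin^2(\pi\zeta/2)\leq c\zeta^2-(c-1)\zeta^4$ on $[0,1]$. Since $r^2(|U'|^2+r'^2)=\varrho'^2+r^2\varrho^2|\omega'|^2$, comparing the coefficients of $\varrho'^2$ and $|\omega'|^2$ gives
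\[
R^4|\Psi'|^2\leq(1-cz)|U'|^2+(c-1)\,r^2(|U'|^2+r'^2).
\]
Take square roots, average, and use the Cauchy--Schwarz inequality with weight $r$. By Lemma \ref{Lem:NW},
\[
(1-z)^2\leq(1-cz)D_0+(c-1)s^2 .
\]
As $D_0<0.6$, the function $(1-z)^2+czD_0$ decreases on $[0,\frac14]$, so we may replace $z$ by $0.2001$. We obtain
\[
0.6398\leq w^2(1-\xi^2)(2.4801+1.0126\,\xi-1.4675\,\xi^2).
\]
The last factor must then exceed $2.4801$. So the right hand side is at most
\[
w^2(2.4801+1.0126\,\xi-3.9476\,\xi^2)\leq2.546\,w^2<0.637,
\]
a contradiction.

\medskip
\emph{Step 2: a Fourier inequality.} We return to the normalization $\E F=0$. Let $\e=(1+b^2)t-1$. We claim that $\e\geq0$ and
\begin{equation}\label{eq:Four}
1-t\leq D+\frac{2+3t}{10D}\,\e\qquad\text{whenever } D_0\leq D\leq0.6 .
\end{equation}
Put $m_j=2|\hat U(j)|^2$, $m_*=\sum_{j\geq3}m_j$ and $K=\E r'^2$. Then $\sum_{j\geq1}m_j=1-\tau$, and Lemma \ref{Lem:NW} gives
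\[
K+3m_2+8m_*\leq b^2t-1+\tau\leq\e .
\]
After a translation in $v$, the first harmonic of $U$ is $(\sigma+\delta)\cos v\;e_1+(\sigma-\delta)\sin v\;e_2$, with $e_1,e_2$ orthonormal and $0\leq\delta\leq\sigma$. Thus $m_1=\sigma^2+\delta^2$. Moreover $\sigma=\E\,U'\cdot(\cos v\;e_2-\sin v\;e_1)\leq\E|U'|$, so $\sigma^2\leq D_0\leq D$ by Lemma \ref{Lem:NW}.

With $r_j=|\hat r(j)|$, the second Fourier coefficient of $r^2$ has modulus at most
\[
r_1^2+2\sum_{j\geq0}r_jr_{j+2}\leq\Big(r_1^2+\sum_{j\geq0}r_j^2\Big)^{1/2}\Big(r_1^2+4\sum_{j\geq2}r_j^2\Big)^{1/2}\leq\sqrt{\tau K/2}.
\]
That of $|U|^2$ is $\sigma\delta+2\sum_{j\geq1}\hat U(-j)\cdot\hat U(j+2)$. The two coefficients add up to zero, whence
\[
\sigma^2\delta^2\leq\Big(\sqrt{\tau K/2}+\sqrt{(1-\tau)m_*}\Big)^2\leq\frac{2+3\tau}{10}\,(K+5m_*).
\]
From $(D-\sigma^2)(D-\delta^2)\geq0$ we get $m_1\leq D+\sigma^2\delta^2/D$. Since $\lambda:=(2+3t)/10D\geq\frac13$,
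\[
1-t\leq m_1+m_2+m_*\leq D+\lambda(K+3m_2+8m_*)\leq D+\lambda\e ,
\]
which is \eqref{eq:Four}.

\medskip
\emph{Step 3: $b<1.4$.} Take $D=0.6$ in \eqref{eq:Four} and use $t\leq\bar t:=w/b$. This gives
\[
0.4\leq\bar t+\Big(\frac13+\frac{\bar t}2\Big)\Big(\frac{w^2}{\bar t}+\bar t-1\Big).
\]
The right hand side is convex in $\bar t$. It is below $0.387$ for $b=1.4$ and below $0.396$ for $b=2.5$. By Step 1 we conclude that $b<1.4$.

\medskip
\emph{Step 4: conclusion.} Let $d=b-1$. Since $1+\e=(1+\theta)(1-\xi^2)(1+d^2/2b)$,
\begin{equation}\label{eq:Y}
Y:=\e+\xi^2\leq\theta+(1+\theta)\frac{d^2}{2b}\leq0.0573 .
\end{equation}
Averaging \eqref{eq:conf} gives $\e_1=\e+ta^2$ and $ta=\sum jk|\hat F(\nu)|^2$. As $|jk|\leq|\nu|^2-1$ for $\nu\neq0$, we get $t|a|\leq\e+ta^2$. Therefore
\begin{equation}\label{eq:a}
|a|\leq2\e/t,\qquad t\geq(1+b^2)^{-1}.
\end{equation}

Suppose $b\leq1$. From $b\geq\sqrt3/2$, \eqref{eq:Y} and \eqref{eq:a} we get $\e\leq0.0105$ and $|a|\leq0.042$. So $b\geq0.999$, and \eqref{eq:Y} improves to $Y\leq1.02\,\theta$.

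Suppose $b\geq1$. Since $\xi\leq0.24$ we have $D_0\geq\frac12$, so \eqref{eq:Four} holds with $D=D_0$ and $\lambda\leq0.701$. Multiplying it by $(1+b^2)/b$ we find
\[
b\leq(1+\theta)(1+\xi)(1+\e)+\e/b+\lambda\e(b+1/b),
\]
and hence
\begin{equation}\label{eq:d}
d\leq\xi+2\theta+3.73\,\e .
\end{equation}
We have $\xi-3.73\,\xi^2\leq0.0671$ and $d/2b\leq\frac17$. So \eqref{eq:Y} and \eqref{eq:d} give $d\leq0.0675+0.534\,d$, whence $d\leq0.145$ and $\sqrt Y\leq0.103$. It follows that
\[
3.73\,\e=3.73(\sqrt Y+\xi)(\sqrt Y-\xi)\leq\sqrt Y-\xi,
\]
so $d\leq\sqrt Y+2\theta$. Now \eqref{eq:Y} yields $Y\leq2.42\,\theta$. Then $\xi\leq0.0111$ and $d\leq\xi+11.1\,\theta$, and a last use of \eqref{eq:Y} gives $\e+\frac12\xi^2\leq1.13\,\theta$.

In both cases $\e+\frac12\xi^2\leq5.73\cdot10^{-5}$. The upper bound for $b$ now follows from \eqref{eq:d}. The remaining claims follow from \eqref{eq:a}, $b^2\geq1-a^2$, $t\leq w/b$ and $\e_1=\e+ta^2$.\hfill$\Box$

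\medskip
From now on $\E F=0$. By Proposition \ref{Prop:Class}, for all real $j,k$,
\begin{equation}\label{eq:symb}
0.977|\nu|^2\leq\Lambda_\nu\leq1.001|\nu|^2,\qquad b^2\Lambda_\nu\geq0.9997|\nu|^2 .
\end{equation}
We decompose
\[
F=l_1(u)+l_2(v)+h,
\]
where $l_1$ contains the frequencies $(\pm1,0)$, $l_2$ the frequencies $(0,\pm1)$, and $h$ is high. Then $\|h\|^2\leq\e_1$ and $\|\nabla_0h\|^2\leq2\e_1$. The averages of \eqref{eq:conf} show that the four coefficients of $l_1$ and $l_2$ have norm at most $0.503$. We set
\[
Z_h=(\partial_x-i\partial_y)^2h,\qquad V=\Delta F+2tF=2\rho H-2(\rho-t)F .
\]
The high part of $V$ is $\Delta h+2th$.

\begin{proposition}\label{Prop:Factor}
One has $0.32\leq\rho\leq0.68$ and $|Z|\leq1.08+|Z_h|$ pointwise. Moreover
\[
\|\rho-t\|\leq0.0165,\qquad\|\nabla\rho\|\leq0.0345,\qquad\|Z_h\|\leq0.042,\qquad\|H\|\leq0.0135 .
\]
\end{proposition}

\noindent{\bf Proof.}
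Let $M=\max\rho$ and $X=\|\Delta_0h\|$. We estimate each of these in terms of the other.

By \eqref{eq:conf}, $\sqrt\rho$ differs by at most $|h_u|$ from a function of $u$, and by at most $|h_v|$ from a function of $v$. So its Fourier modes with $k\neq0$ have total norm at most $\|h_u\|$, and those with $j\neq0$ have total norm at most $\|h_v\|$. The variance of $\sqrt\rho$ is thus at most $2\e_1$, and
\begin{equation}\label{eq:rho2}
\|\rho-t\|\leq\|\rho-(\E\sqrt\rho)^2\|\leq(\sqrt M+\sqrt t)\sqrt{2\e_1}.
\end{equation}
Together with \eqref{eq:Hxi} and \eqref{eq:eta} this gives
\[
\|V\|^2=4\|\rho H\|^2+4\|\rho-t\|^2\leq8(\sqrt M+\sqrt t)^2\eta^2 .
\]
Since $\|\Delta h\|\leq\|V\|+2t\|h\|$, we obtain from \eqref{eq:symb}
\begin{equation}\label{eq:X}
X\leq0.0221\sqrt M+0.0234 .
\end{equation}
Apply the Cauchy--Schwarz inequality separately to the frequencies with $|\nu|^2\in\{2,4,5\}$ and to those with $|\nu|^2\geq8$. By \eqref{eq:zeta},
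\begin{equation}\label{eq:h*}
\|h\|_*\leq(4+\tfrac43+2)^{1/2}\eta+(6.027-5.57)^{1/2}X\leq2.71\,\eta+0.68X .
\end{equation}

Differentiating \eqref{eq:conf} twice we get
\[
-\tfrac{b^2}2\Delta\rho=F_{uu}\cdot F_{vv}-|F_{uv}|^2=J_1+J_2,
\]
where
\[
J_1=l_1\cdot l_2-l_1\cdot h_{vv}-l_2\cdot h_{uu},\qquad J_2=h_{uu}\cdot h_{vv}-|h_{uv}|^2 .
\]
Both terms have mean zero. Write $\rho-t=\rho_1+\rho_2$, with $\E\rho_i=0$ and $-\frac{b^2}2\Delta\rho_i=J_i$. Lemma \ref{Lem:Wente}, applied to $\psi=(h^i_u,h^i_v)$ for each component $h^i$, gives
\[
\|\rho_2\|_\infty\leq2\pi\,\E(|\nabla h_u|^2+|\nabla h_v|^2)\leq6.3X^2 .
\]
We estimate $\rho_1$ by its Fourier coefficients. A frequency $(j,k)$ of $h$ contributes to $(j\pm1,k)$ and $(j,k\pm1)$, and
\[
\sum_\pm\Big(\frac{k^2}{(j\pm1)^2+k^2}+\frac{j^2}{j^2+(k\pm1)^2}\Big)\leq3 .
\]
Indeed the two terms shifted away from the origin add up to at most $1$. The product $l_1\cdot l_2$ has only the four frequencies with $|\nu|^2=2$. Projecting
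\[
1=|l_1|^2+|l_2|^2+2\,l_1\cdot l_2+2F\cdot h-|h|^2
\]
onto them, we find $\|l_1\cdot l_2\|_*\leq2\|l_1\cdot l_2\|\leq2(\eta+\eta^2)$. Hence, by \eqref{eq:symb} and \eqref{eq:h*},
\[
\|\rho_1\|_\infty\leq\frac{2}{0.9997}\big(3\cdot0.503\,\|h\|_*+\eta+\eta^2\big)\leq0.0776+2.06X .
\]
Inserting \eqref{eq:X} we arrive at
\[
M-t\leq\|\rho-t\|_\infty\leq0.1293+0.0521\sqrt M+0.0031M .
\]
As $t\leq0.5001$, this forces $M\leq0.68$. Then $\|\rho-t\|_\infty\leq0.1744$, so $\rho\geq0.32$. We also get $X\leq0.0417$ and $\|h\|_\infty\leq0.049$.

The bounds for $\|\rho-t\|$, $\|Z_h\|=\|\Delta h\|$ and $\|H\|$ now follow from \eqref{eq:rho2}, \eqref{eq:symb} and \eqref{eq:Hxi} respectively. By \eqref{eq:conf} we have $\rho_v=2F_u\cdot h_{uv}$ and $(a^2+b^2)\rho_u=2F_v\cdot h_{uv}$. So $|\nabla_0\rho|^2\leq4(1+|a|)\rho|h_{uv}|^2$, and $\|h_{uv}\|\leq X/2$ gives the bound for $\|\nabla\rho\|$. Finally
\[
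Z-Z_h=-(1+ia/b)^2\,l_1+b^{-2}\,l_2
\]
differs from $l_2-l_1$ by at most $0.023$. Since $l_2-l_1=(F-h)(u+\pi,v)$ has norm at most $1.049$, we get $|Z-Z_h|\leq1.08$.\hfill$\Box$

\section{Gap Theorem for Willmore Tori}\label{Sec:Gap}

We keep the notation of Section \ref{Sec:Norm}, and assume in addition that $F$ is Willmore. Two inequalities on the torus will be needed.

\begin{lemma}\label{Lem:Sob}
\begin{itemize}
\item[(i)] For every smooth vector valued $f$,
\[
\|f\|_4^2\leq\|f\|^2+4.5\,\|f\|\,\|\nabla f\| .
\]
For a normal field $f$, one may replace $\nabla$ by $\nabla^\perp$.
\item[(ii)] For every high complex valued function $\phi$,
\[
\|\phi\|_4^2\leq3\big(\|\nabla\phi\|^2-1.18\|\phi\|^2\big),\qquad \|\phi\|_4^2\leq3.8\big(\|\nabla\phi\|^2-1.36\|\phi\|^2\big).
\]
\end{itemize}
\end{lemma}

\noindent{\bf Proof.}
(i) This is Ladyzhenskaya's argument. We have $|f|^2\leq\E_u|f|^2+\pi\E_u\big|\partial_u|f|^2\big|$, and the same with $v$ in place of $u$. Multiplying the two inequalities and averaging,
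\[
\|f\|_4^4\leq\big(\|f\|^2+2\pi\|f\|\|f_u\|\big)\big(\|f\|^2+2\pi\|f\|\|f_v\|\big)\leq\big(\|f\|^2+\sqrt2\pi\|f\|\|\nabla_0f\|\big)^2 .
\]
Now use \eqref{eq:symb}. Only derivatives of $|f|^2$ entered, so the argument also works with $\nabla^\perp$.

(ii) Let $\alpha\in\{1.18,1.36\}$. The Hausdorff--Young and H\"older inequalities give
\[
\|\phi\|_4^2\leq\Big(\sum|\hat\phi(\nu)|^{4/3}\Big)^{3/2}\leq\Big(\sum_{|\nu|^2\geq2}(\Lambda_\nu-\alpha)^{-2}\Big)^{1/2}\big(\|\nabla\phi\|^2-\alpha\|\phi\|^2\big).
\]
By \eqref{eq:symb} and \eqref{eq:zeta}, the last sum is at most $4(1.954-\alpha)^{-2}+1.03\,(0.977-\alpha/4)^{-2}$. This is below $9$ for $\alpha=1.18$ and below $14$ for $\alpha=1.36$.\hfill$\Box$

\medskip
The next lemma is an explicit substitute for $\e$-regularity.

\begin{lemma}\label{Lem:Reg}
Let $B=\big\||Z||H|\big\|$. Then $B\leq0.025$, $\ \|H\|_4^2\leq0.0021$ and $\|Z_h\|_4^2\leq0.0425$.
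\end{lemma}

\noindent{\bf Proof.}
We use Proposition \ref{Prop:Factor} throughout. By Lemma \ref{Lem:EL} and \eqref{eq:Z},
\[
\|\nabla^\perp H\|^2=\E\rho|S|^2\leq\E\frac{|Z|^2|H|^2}{2\rho}\leq(1.25B)^2 .
\]
So Lemma \ref{Lem:Sob}(i) gives
\begin{equation}\label{eq:H4}
\|H\|_4^2\leq0.0002+0.076B .
\end{equation}
From \eqref{eq:dH} we obtain $\|\nabla H\|^2=2\|\nabla^\perp H\|^2+2\E\rho|H|^4$, and hence $\|\nabla H\|\leq0.0003+1.857B$. From \eqref{eq:Z} we obtain $\big\||H||\nabla\rho|\big\|\leq0.584B$. Since
\[
\nabla V=2(H-F)\otimes\nabla\rho+2\rho\nabla H-2(\rho-t)\nabla F
\]
and $|\nabla F|^2=2\rho\leq1.36$, it follows that
\[
\|\nabla V\|\leq2(0.584B+0.0345)+1.36(0.0003+1.857B)+0.0385\leq0.108+3.7B .
\]
Thus $\|\nabla Z_h\|=\|\nabla\Delta h\|\leq\|\nabla V\|+2t\|\nabla h\|\leq0.12+3.7B$. By Lemma \ref{Lem:Sob}(i) again,
\begin{equation}\label{eq:Z4}
\|Z_h\|_4^2\leq0.025+0.7B .
\end{equation}
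On the other hand
\[
B\leq1.08\|H\|+\|H\|_4\|Z_h\|_4\leq0.0146+3\|H\|_4^2+\tfrac1{12}\|Z_h\|_4^2\leq0.0173+0.287B .
\]
As $B$ is finite, $B\leq0.025$. The other two bounds follow from \eqref{eq:H4} and \eqref{eq:Z4}.\hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{Thm:Gap}.}
Let $F:T\to S^n$ correspond to $f$, normalized by Lemma \ref{Lem:Bal}(i) so that $\E F=0$.

\medskip
\emph{Step 1: $F$ lies in a great $S^3$.} Let $\phi$ be a linear combination of the coordinates of $F$ and the constant $1$, and assume that $\phi$ is high. In flat coordinates \eqref{eq:P} gives
\[
\E\frac{(\Delta\phi)^2}{\rho}-2\|\nabla\phi\|^2\leq\E\big(4\kappa|H|+2|H|^2\big)|\nabla\phi|^2 .
\]
Since $2\rho\kappa\leq|Z|$, Lemma \ref{Lem:Reg} bounds the right hand side by
\[
\Big(\frac{2B}{0.32}+2\|H\|_4^2\Big)\|\nabla\phi\|_4^2\leq0.17\,\|\nabla\phi\|_4^2 .
\]
By Lemma \ref{Lem:Sob}(ii) applied to $\phi_x+i\phi_y$, the left hand side is at least
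\[
\frac1{0.68}\big(\|\Delta\phi\|^2-1.36\|\nabla\phi\|^2\big)\geq0.38\,\|\nabla\phi\|_4^2 .
\]
Hence $\phi=0$. Being high amounts to five real linear conditions, so the coordinates of $F$ and the constant $1$ span a space of dimension at most five. As $\E F=0$, the coordinates alone span at most four dimensions. We may therefore assume $n=3$.

\medskip
\emph{Step 2: the operator $L=-\Delta-2\rho\kappa^2$ has at most five non-positive eigenvalues.} By \eqref{eq:Z} and Proposition \ref{Prop:Factor},
\[
2\rho\kappa^2\leq\frac{(1.08+|Z_h|)^2}{2\rho}\leq1.18+Q,\qquad Q:=\frac{1.18\,|\rho-t|}{0.32}+\frac{2.16|Z_h|+|Z_h|^2}{0.64}.
\]
Proposition \ref{Prop:Factor} and Lemma \ref{Lem:Reg} give $\|Q\|\leq0.27$. For a high function $\phi\neq0$, Lemma \ref{Lem:Sob}(ii) then yields
\[
\E(\phi L\phi)\geq\|\nabla\phi\|^2-1.18\|\phi\|^2-0.27\|\phi\|_4^2\geq\big(\tfrac13-0.27\big)\|\phi\|_4^2>0 .
\]
The claim follows by the min-max principle.

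\medskip
\emph{Step 3: $\dim\ker L\geq4$.} Let $N$ be a unit normal of $F$ in $S^3$, and regard $H$ as a scalar. Consider Bryant's conformal Gauss map \cite{Bry},
\[
\Gamma=(H,\,HF+N):T\to\R^{1,4},
\]
with values in Minkowski space. Using $\Delta_gN=-|A|^2N+2HF-2\nabla_gH$ one finds
\[
\Delta_g\Gamma+|A^\circ|^2\Gamma=(\Delta_gH+|A^\circ|^2H)\,(1,F)=0 .
\]
So the five components of $\Gamma$ lie in $\ker L$. Suppose that they span at most three dimensions. Then $\Gamma$ takes values in a fixed $3$-dimensional subspace $P\subset\R^{1,4}$. We have
\[
d\Gamma=dH\,(1,F)-(0,dF\circ A^\circ).
\]
On the open set $\{\kappa>0\}$, which is non-empty by \eqref{eq:W}, the vectors $\Gamma,\Gamma_x,\Gamma_y$ are therefore spacelike, mutually orthogonal, and orthogonal to the null vector $(1,F)$. They span $P$, so there $(1,F)$ lies in the Lorentzian plane $P^\perp$. This plane contains only two null lines, which is impossible for an immersion.

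\medskip
\emph{Step 4: conclusion.} Testing with a constant shows that the lowest eigenvalue of $L$ is negative. Let $\chi>0$ be its eigenfunction. By Steps 2 and 3 there is no other negative eigenvalue, so $\E(\phi L\phi)\geq0$ whenever $\E(\chi\phi)=0$.

We now use the balancing argument of Hersch and Li--Yau \cite{LY}. By Lemma \ref{Lem:Bal}(i) there is a M\"obius image $\tilde F:T\to S^3$ of $F$ with $\E(\chi\tilde F)=0$. Testing with its four coordinates and using \eqref{eq:W},
\[
2\,\mathrm{Area}(\tilde F)=\int|\nabla\tilde F|^2\,dx\,dy\geq2\int\rho\kappa^2\,dx\,dy=2\,\W(F)=2\,\W(\tilde F).
\]
By \eqref{eq:W} again, $\tilde F$ is minimal. It is an embedding by \cite{LY}, because its energy is below $8\pi$. Brendle \cite{Bre} proved that every embedded minimal torus in $S^3$ is congruent to the Clifford torus, and the theorem follows.\hfill$\Box$

\section{Willmore Flow of Tori}\label{Sec:Flow}

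The Willmore flow is the negative $L^2$ gradient flow of $\W$. Its behaviour near a local minimizer is described by the following result \cite[Theorem 1.2]{CFS}.

\begin{theorem}[Chill--Fa\v sangov\'a--Sch\"atzle]\label{thm:CFS}
Let $f_W:\Sigma\to\R^n$ be a Willmore immersion of a closed surface which minimizes $\W$ in a $C^k$ neighbourhood of itself, for some $k\geq2$. Then there is $\delta>0$ with the following property. For every smooth immersion $f_0$ with $\|f_0-f_W\|_{W^{2,2}\cap C^1}<\delta$, the Willmore flow starting at $f_0$ exists for all times and, after reparametrization, converges smoothly to a Willmore immersion $f_\infty$.
\end{theorem}

\noindent{\bf Proof of Corollary \ref{cor:Flow}.}
By \cite[Theorem 1.1]{NW} every immersed torus in $\R^n$ has energy at least $2\pi^2$, so Theorem \ref{thm:CFS} applies to $f_C$. The energy is continuous in $W^{2,2}\cap C^1$, hence after decreasing $\delta$ we have $\W(f_0)\leq2\pi^2+10^{-3}$. The energy does not increase along the flow, so the Willmore torus $f_\infty$ satisfies \eqref{gap}. By Theorem \ref{Thm:Gap} it is a conformal Clifford torus.\hfill$\Box$

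\end{document}
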